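# Sharp moment conditions in the limit theory for estimators of statistics of weighted Voronoi tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary Poisson–Laguerre or Johnson–Mehl tessellation of $\mathbb R^d$ with typical mark $M$ exists as soon as $\mathbb EM^d<\infty$. We study the minus-sampling estimator of a mean cell characteristic, in a window of volume $\lambda$, throughout this range. We prove variance asymptotics and asymptotic normality when $\mathbb EM^{2d}<\infty$, and a Berry–Esseen bound of order $\lambda^{-\delta/2}$ when $\mathbb EM^{(2+\delta)d}<\infty$, $0<\delta\le1$. For bounded characteristics with non-zero mean, the first condition is necessary, the second exponent cannot be lowered, and heavier regularly varying tails give stable limits. A ratio version of the estimator is asymptotically normal already when $\mathbb EM^{2d-2}<\infty$, hence in the plane whenever the tessellation exists.

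## 1 Introduction

Laguerre and Johnson–Mehl tessellations [14, 16] are standard models for cellular structures with grains of unequal size. When such a structure is seen through a bounded window, cell averages can be estimated by keeping the fully visible cells and reweighting them. This is the minus-sampling method of Miles [15]; see also [2]. We determine how the fluctuations of this estimator depend on the tail of the marks.

Let $\eta$ be a Poisson process on $\mathbb R^d\times[0,\infty)$ with intensity measure $\hat{\mathbb Q}=\mathrm dx\otimes\mathbb Q$, where $\mathbb Q$ is the law of a mark $M$. Write $\hat x=(x,m_x)$. The cell of $\hat x$ in a configuration $\mathcal X$ is
$$C(\hat x,\mathcal X):=\{u\in\mathbb R^d:\rho(u,\hat x)\le\rho(u,\hat z)\text{ for all }\hat z\in\mathcal X\},$$
where $\rho$ is one of the following weights:

1. Laguerre: $\rho(u,\hat x)=\|u-x\|^2-m_x^2$;
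2. Johnson–Mehl: $\rho(u,\hat x)=\|u-x\|-m_x$.

Taking $M=0$ gives the Voronoi tessellation. We always assume $\mathbb EM^d<\infty$, since otherwise all cells are empty.

Flimmel, Pawlas and Yukich [9] proved a central limit theorem for the minus-sampling estimator when $M$ is bounded and the characteristic has $p>4$ moments. Their proof uses exponential stabilization and [12]. Later, Bhattacharjee and Gusakova [4] treated cell counts in three Laguerre models with unbounded weights, and Trauthwein and Yukich [21] gave a general localization criterion under fifth moments. The closest result for general mark laws is due to Bhattacharjee, Gusakova and Hirsch [5]. In our notation, they obtain the rate $\lambda^{-1/2}$ for the number of Laguerre generators lying in their own cells when $\mathbb EM^{6d}<\infty$. For the total volume of these cells they need a moment of $M$ of order greater than $11d$.

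We have three goals:

1. to prove, for both weights and general characteristics, the central limit theorem under $2d$ moments of $M$ and the rate $\lambda^{-1/2}$ under $3d$ moments;
2. to show that these exponents are sharp, and to find the limit law for heavier, regularly varying tails;
3. to show that a ratio estimator has Gaussian fluctuations under a weaker condition.

The first two have analogues for Boolean and random ball models, where second and third moments of the grains [10] and stable limits [6, 11] are known to appear.

## 2 Main results

Let $h$ be a measurable, translation invariant function on compact sets, with $h(\emptyset)=0$. Put $\mathbf 0_M:=(\mathbf 0,M)$, with $M$ independent of $\eta$. As in [9], the typical cell $K_{\mathbf 0}:=C(\mathbf 0_M,\eta)$ may be empty, and the target is $\theta:=\mathbb Eh(K_{\mathbf 0})$.

Let $W_\lambda:=[-\lambda^{1/d}/2,\lambda^{1/d}/2]^d$ and $A\ominus C:=\{x:x+C\subseteq A\}$. The minus-sampling estimator is
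$$H_\lambda=H_\lambda(h):=\sum_{\hat x\in\eta}\frac{h(C(\hat x,\eta))\,\mathbf 1\{C(\hat x,\eta)\subseteq W_\lambda\}}{\operatorname{Vol}(W_\lambda\ominus C(\hat x,\eta))},$$
where empty cells and terms with zero denominator are omitted. Let $\hat H_\lambda$ be the sum of those terms whose denominator is at least $\lambda/2$. Let $H'_\lambda$ and $\hat H'_\lambda$ be the corresponding sums over $x\in W_\lambda$ only, and put
$$T_\lambda:=\lambda^{-1}\sum_{\hat x\in\eta,\,x\in W_\lambda}h(C(\hat x,\eta)).$$
We write $d_K$ for the Kolmogorov distance and $\kappa_d$ for the volume of the unit ball.

**Definition 1.** The function $h$ satisfies the *$p$-moment condition* if
$$\sup_{\mathcal A}\mathbb E|h(C(\mathbf 0_M,\eta\cup\mathcal A))|^p<\infty,$$
where $\mathcal A$ ranges over deterministic sets of at most one marked point.

This is weaker than the condition in [9], because the mark at the origin is averaged.

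**Theorem 2.1.** *Let $\delta\in[0,1]$. Assume that $\mathbb EM^{(2+\delta)d}<\infty$ and that $h$ satisfies the $p$-moment condition for some $p>2+\delta$. Put $\sigma_\lambda^2:=\lambda\operatorname{Var}\hat H_\lambda$.*

*(i) As $\lambda\to\infty$, $\sigma_\lambda^2$ converges to some $\sigma^2\in[0,\infty)$, and $\sqrt\lambda(H_\lambda-\theta)\xrightarrow{\mathcal D}N(0,\sigma^2)$.*

*(ii) If $\delta>0$ and $\sigma^2>0$, then $\sigma_\lambda^2-\sigma^2=O(\lambda^{-\delta/2}+\lambda^{-1/d})$ and*
$$d_K\Big(\frac{\sqrt\lambda(H_\lambda-\theta)}{\sigma_\lambda},N(0,1)\Big)=O(\lambda^{-\delta/2}).\tag{2.1}$$

*Both parts hold, with the same $\sigma^2$, for $(T_\lambda,T_\lambda)$ in place of $(H_\lambda,\hat H_\lambda)$. They also hold for $(H'_\lambda,\hat H'_\lambda)$ if $\theta$ is replaced by $\mathbb EH'_\lambda$.*

**Theorem 2.2.** *Let $h$ be bounded and $\theta\ne0$.*

*(i) If $\mathbb EM^{2d}<\infty$, then $\sigma^2>0$. If $\mathbb EM^{2d}=\infty$, then $\sqrt\lambda|H_\lambda-c_\lambda|\to\infty$ in probability for every choice of constants $c_\lambda$.*

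*(ii) If $\mathbb EM^{2d}<\infty$ and (2.1) holds for some $\delta\in(0,1]$, then $\mathbb EM^s<\infty$ for all $0<s<(2+\delta)d$.*

*(iii) Suppose that $\mathbb P(M^d>t)$ is regularly varying with index $-\alpha$, where $\alpha\in(1,2)$, and that $\lambda\mathbb P(\kappa_dM^d>b_\lambda)\to1$. Then*
$$\frac{\lambda}{b_\lambda}(H_\lambda-\theta)\xrightarrow{\mathcal D}-\theta\,\mathcal S_\alpha,\qquad \mathbb Ee^{it\mathcal S_\alpha}=\exp\int_0^\infty(e^{itu}-1-itu)\,\alpha u^{-\alpha-1}\,\mathrm du.$$

The obstruction in Theorem 2.2 is that a large mark $m$ erases cells of total score about $\theta\kappa_dm^d$. It disappears when $\theta=0$.

**Theorem 2.3.** *Let $d\ge2$, let $h$ be bounded and let $\theta=0$. If $\mathbb EM^{2d-2}<\infty$, then the conclusions of Theorem 2.1(i) hold for $(H_\lambda,\hat H_\lambda)$.*

*Remarks.* (i) Theorem 2.1(i) contains the variance asymptotics and central limit theorems of [9], and lowers $p>4$ to $p>2$. Part (ii) improves the rate even for Voronoi cells. With about $2+\delta$ moments, the method of [20] gives $\lambda^{-\delta/(2+\delta)}$.

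(ii) In Theorem 2.1 and its proof, $h(C(\hat x,\cdot))$ may be read as $h(\hat x,C(\hat x,\cdot))$, with $h$ invariant under joint translations and zero on empty cells. The two statistics of [5] are then of the form $\lambda T_\lambda$. Provided $\sigma^2>0$, the exponents $6d$ and $11d+\varepsilon$ become $3d$ and $3d+\varepsilon$ in our setting. The paper [5] also covers weights of both signs, convex windows and functional limits, which we do not treat.

(iii) We do not claim that the exponent $2d-2$ is optimal for $d\ge3$.

**Applications.** For many characteristics the condition on $h$ is automatic.

**Theorem 2.4.** *Suppose that $|h(C)|\le c(1+\operatorname{diam}C)^\gamma$ for all cells, where $0<\gamma<d$. Then Theorem 2.1 holds under the sole assumption $\mathbb EM^{(2+\delta)d}<\infty$. This covers all bounded $h$ and the intrinsic volumes $V_0,\dots,V_{d-1}$ of Laguerre cells, in particular their surface area.*

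The next result concerns the typical *non-empty* cell. Let $h_0(C):=\mathbf 1\{C\ne\emptyset\}$.

**Theorem 2.5.** *Let $d\ge2$ and $\mathbb EM^{2d-2}<\infty$. For every bounded $h$ there is $\bar\sigma^2\in[0,\infty)$ such that*
$$\sqrt\lambda\Big(\frac{H_\lambda(h)}{H_\lambda(h_0)}-\mathbb E[h(K_{\mathbf 0})\mid K_{\mathbf 0}\ne\emptyset]\Big)\xrightarrow{\mathcal D}N(0,\bar\sigma^2).$$
*If $h(C)=\mathbf 1\{C\neq\emptyset,\ \operatorname{Vol}(C)\le t\}$ with $t>0$, then $\bar\sigma^2>0$.*

## 3 Stabilization with unbounded marks

Write $W:=W_\lambda$ and $\ell:=\lambda^{1/d}$. Let $B_r(x)$ be the closed ball of radius $r$ about $x$, and put $B_{\hat x}:=B_{m_x}(x)$. For a cube $U$, let $tU$ be the concentric cube dilated by $t$. The letter $c$ denotes a finite positive constant that does not depend on $\lambda$ and may change between occurrences.

Cells shrink when points are added. They are closed and connected, being convex or star-shaped. For both weights,
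$$\rho(u,\hat x)\le\rho(u,\hat z)\quad\Longrightarrow\quad\|u-x\|\le m_x+\|u-z\|.\tag{3.1}$$

We adapt the cone construction of [9, 17]. Cover $\mathbb R^d$ by finitely many cones $\mathcal K_j$ with non-empty interior such that $\langle u,z\rangle\ge\frac34\|u\|\|z\|$ for $u,z\in\mathcal K_j$. Fix $r_0\ge1$ with $\mathbb P(M\le r_0)>0$. Given $\hat x$ and $\mathcal X$, let $\hat z_j$ be a point of $\mathcal X$ nearest to $x$ among those with $z\in x+\mathcal K_j$, $\|z-x\|>2m_x$ and $m_z\le r_0$. Put
$$R_{\hat x}:=4\max_j\|z_j-x\|,\qquad B^*_{\hat x}:=B_{R_{\hat x}}(x).$$
Unless stated otherwise, $\mathcal X=\eta$.

We have $R_{\hat x}>8m_x$. Adding points cannot increase $R_{\hat x}$, and points with marks above $r_0$ do not affect it. The event $\{R_{\hat x}\le r\}$ depends only on points in $B_r(x)$. Poisson void probabilities give
$$\mathbb P(R_{\hat x}\ge8m_x+t)\le ce^{-t^d/c},\qquad t\ge0.\tag{3.2}$$
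Thus $R_{\mathbf 0_M}$ has the same finite moments as $M$. Call $\hat x$ *exceptional* if $R_{\hat x}>16m_x$. By (3.2), uniformly in $\hat x$,
$$\mathbb P(\hat x\text{ is exceptional},\ R_{\hat x}\ge t)\le ce^{-t^d/c}.\tag{3.3}$$

**Proposition 3.1.** *Let $R_{\hat x}<\infty$ be computed in $\mathcal X$.*

*(a) $C(\hat x,\mathcal X)\subseteq B^*_{\hat x}$.*

*(b) The cell is unchanged by adding or deleting any points $\hat y$ with $B_{\hat y}\cap B^*_{\hat x}=\emptyset$.*

*(c) If $B^*_{\hat x}\subseteq\operatorname{int}B_{\hat y}$, then $C(\hat x,\mathcal X\cup\{\hat y\})=\emptyset$.*

*Proof.* Take $x=\mathbf 0$ and write $R=R_{\hat x}$. Let $C^0$ be the cell of $\hat x$ in the configuration $\{\hat z_j\}_j$. Suppose $u\in C^0\cap\mathcal K_j$ and $\|u\|>m_x$. By (3.1), $\|u\|-m_x\le\|u-z_j\|$. Squaring gives
$$\|u\|\big(\tfrac32\|z_j\|-2m_x\big)\le\|z_j\|^2,$$
so $\|u\|\le2\|z_j\|$. Hence $C^0\subseteq B_{R/2}(\mathbf 0)$, which proves (a).

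The operations in (b) retain the points $\hat z_j$. If $\rho(u,\hat y)\le\rho(u,\hat x)$ for some $u\in C^0$, then (3.1) gives $\|y\|\le m_y+2\|u\|\le m_y+R$. This proves (b).

In (c), each $u\in C^0$ satisfies $m_y-\|u-y\|>R/2>m_x$. For either weight, $\rho(u,\hat y)<\rho(x,\hat x)\le\rho(u,\hat x)$. ∎

Let $N(A)$ be the number of $\hat x\in\eta$ with $B^*_{\hat x}\cap A\ne\emptyset$. Let $N_r(A)$ count those for which also $R_{\hat x}>r$.

**Proposition 3.2.** *Let $s\ge1$.*

*(a) If $A$ is covered by $n$ unit balls, then $\|N(A)\|_s\le c_sn$.*

*(b) If $q\ge1$, $\mathbb EM^{qd}<\infty$ and $\varepsilon>0$, then $\mathbb EN_{\varepsilon\ell}(5W)^s=o(\lambda^{1-q})$.*

*Proof.* A non-exceptional point counted by $N_r(A)$ has $m_x>r/16$ and $B_{16m_x}(x)\cap A\ne\emptyset$. The number of points with these two properties is Poisson with mean at most $c\,\mathbb E[(\operatorname{diam}A+M)^d;M>r/16]$.

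For (a), subadditivity lets us take $A=B_1(\mathbf 0)$, and then this mean is finite. By (3.3) and the Mecke formula, the unit cube at $i\in\mathbb Z^d$ contains an exceptional point counted by $N(A)$ with probability at most $ce^{-\|i\|^d/c}$. By Cauchy–Schwarz, the numbers of such points in these cubes have summable $L^s$ norms.

For (b), the Poisson mean is $o(\lambda^{1-q})$, and hence so is the $s$th moment. By (3.3), an exceptional point is counted with probability at most $ce^{-\lambda/c}$. Cauchy–Schwarz and (a) finish the proof. ∎

## 4 Proofs of the main results

**Preliminary lemmas.** For non-empty compact $C$, put
$$w_\lambda(C):=\frac{\lambda\,\mathbf 1\{C\subseteq W,\ \operatorname{Vol}(W\ominus C)\ge\lambda/2\}}{\operatorname{Vol}(W\ominus C)}.$$
Each of $\lambda\hat H_\lambda$, $\lambda\hat H'_\lambda$ and $\lambda T_\lambda$ has the form
$$F=\sum_{\hat x\in\eta}w(x,C(\hat x,\eta))\,h(C(\hat x,\eta)),$$
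with $w(x,C)$ equal to $w_\lambda(C)$, $\mathbf 1_W(x)w_\lambda(C)$ and $\mathbf 1_W(x)$, respectively. A point contributes only if $B^*_{\hat x}$ meets $W$.

We have $\lambda(1-d\operatorname{diam}(C)/\ell)\le\operatorname{Vol}(W\ominus C)\le\lambda$. In all three cases, therefore,
$$0\le w\le2,\qquad\int w(x,x+C)\,\mathrm dx\le\lambda,\qquad|w(x,C)-1|\le\frac{2d\operatorname{diam}C}{\ell}\ \text{ if }C\cup\{x\}\subseteq W.\tag{4.1}$$

**Lemma 4.1.** *If $q\geq 1$ and $\mathbb EM^{qd}<\infty$, then $\mathbb P(H_\lambda\ne\hat H_\lambda)$ and $\mathbb P(H'_\lambda\ne\hat H'_\lambda)$ are $o(\lambda^{1-q})$. If $h$ is bounded, or the assumptions of Theorem 2.1 hold, then $|\mathbb E\hat H_\lambda-\theta|$ and $\mathbb E|H'_\lambda-\hat H'_\lambda|$ are $o(1/\lambda)$.*

*Proof.* A cell with $\operatorname{Vol}(W\ominus C)<\lambda/2$ has $R_{\hat x}>\ell/(4d)$. The first claim thus follows from Proposition 3.2(b). By the Mecke formula and Fubini's theorem, both quantities in the second claim are at most $\mathbb E[|h(K_{\mathbf 0})|;R_{\mathbf 0_M}>\ell/(4d)]$. For bounded $h$, use $\mathbb ER_{\mathbf 0_M}^d<\infty$. Otherwise use Cauchy–Schwarz and $\mathbb ER_{\mathbf 0_M}^{2d}<\infty$. ∎

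Until Theorem 2.1 is proved, we assume its hypotheses and write $q:=2+\delta$. We decompose $F$ by scales into a sum with multilevel local dependence, in the spirit of Fischer [8]. The terms at large scales will vanish with high probability.

Put $r_k:=2^kr_0$ and $v_k:=r_k^d$. Let $\mathcal X^k$ consist of the points of $\mathcal X$ with marks at most $r_k$. With $C=C(\hat x,\eta^k)$, define
$$\xi_k(\hat x):=w(x,C)h(C)\mathbf 1\{R_{\hat x}\le r_k\},\qquad\zeta_k(\hat x):=|h(C)|\mathbf 1\{R_{\hat x}\le r_k\},$$
and set $\xi_{-1}=\zeta_{-1}=0$. By Proposition 3.1, $\xi_k(\hat x)$ depends only on points in $B_{2r_k}(x)$. For large $k$ it equals the summand of $F$, because only finitely many balls $B_{\hat y}$ meet $B^*_{\hat x}$.

Let $E_0(\hat x)$ be the sure event. For $k\ge1$, let $E_k(\hat x)$ be the event that either $r_{k-1}<R_{\hat x}\le r_k$, or $\eta\setminus\{\hat x\}$ meets $B_{2r_k}(x)\times(r_{k-1},r_k]$. Off this event, $\xi_k(\hat x)=\xi_{k-1}(\hat x)$. Hence
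$$\sum_{k\ge0}|\xi_k(\hat x)-\xi_{k-1}(\hat x)|\le2\zeta(\hat x,\eta),\qquad\zeta(\hat x,\eta):=\sum_{k\ge0}(\zeta_k(\hat x)+\zeta_{k-1}(\hat x))\mathbf 1_{E_k(\hat x)}.\tag{4.2}$$

**Lemma 4.2.** *There is $s>q$ such that, for all $\mathcal A$ with at most one point and all cubes $U$ of volume at least one,*
$$\|\zeta(\mathbf 0_M,\eta\cup\mathcal A)\|_s\le c,\qquad\Big\|\sum_{\hat x\in\eta,\,x\in U}\zeta(\hat x,\eta\cup\mathcal A)\Big\|_s\le c\operatorname{Vol}(U).$$

*Proof.* Evaluate $\zeta_k$ and $E_k$ at $\mathbf 0_M$ in $\eta\cup\mathcal A$. Consider the event that no ball $B_{\hat y}$ with $\hat y\in\eta\setminus\eta^k$ meets $B_{r_k}(\mathbf 0)$. It is independent of $\zeta_k$ and has probability at least $\exp(-2^d\kappa_d\mathbb EM^d)$. On it, Proposition 3.1(b) gives $\zeta_k\le|h(C(\mathbf 0_M,\eta\cup\mathcal A^k))|$. So $\mathbb E\zeta_k^p\le c$.

For all $k\geq1$, except possibly the one with $(r_{k-1},r_k]$ containing the mark in $\mathcal A$,
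$$\mathbb P(E_k)\le\mathbb P(R_{\mathbf 0_M}>r_{k-1})+cv_k\mathbb P(M>r_{k-1})\le c/v_k.$$
Fix $q<s<s'<p$. Hölder's inequality gives $\|\zeta\|_{s'}\le c\sum_k\mathbb P(E_k)^{1/s'-1/p}\le c$.

If $\nu$ is the number of points of $\eta$ in $U$, then $\sum\zeta\le\nu^{1-1/s'}(\sum\zeta^{s'})^{1/s'}$. The Mecke formula gives $\mathbb E\sum\zeta^{s'}\le c\operatorname{Vol}(U)$, and $\|\nu\|_t\le c_t\operatorname{Vol}(U)$ for every $t$. A second use of Hölder's inequality proves the claim. ∎

A *cube of level $k$* is a set $a=r_k(i+[0,1)^d)$ with $i\in\mathbb Z^d$. Write $k(a)=k$ and $v_a=v_k$, and put
$$X_a:=\sum_{\hat x\in\eta,\,x\in a}(\xi_k(\hat x)-\xi_{k-1}(\hat x)),\qquad Z_a:=v_a+2\sum_{\hat x\in\eta,\,x\in25a}\zeta(\hat x,\eta).$$
Let $A_a$ be the event that $E_k(\hat x)$ occurs for some $\hat x\in\eta$ with $x\in a$. Then $X_a$ is a function of the restriction $\eta|_{5a}$, and
$$X_a=0\text{ off }A_a,\qquad Z_a\ge v_a,\qquad Z_a\ge\sum_{b\subseteq25a}|X_b|,\qquad\mathbb EZ_a^q\le cv_a^q.\tag{4.3}$$
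Write $a\sim b$ if $5a\cap5b\ne\emptyset$. If $a\sim b\sim b'$ and $k(b),k(b')\le k(a)$, then $5b\cup5b'\subseteq25a$.

**Lemma 4.3.** *There are numbers $\pi_k$ with $\sum_k\pi_kv_k^{q-1}<\infty$ and the following property. If $\eta'$ is obtained from $\eta$ by independent resampling in a Borel subset of $\mathbb R^d$, possibly empty, then with $\pi_a:=\pi_{k(a)}$,*
$$\mathbb E[Z_a(\eta')^q\,\mathbf 1_{A_a}(\eta)]\le\pi_av_a^q.\tag{4.4}$$

*Proof.* Level $0$ is covered by (4.3). For $k=k(a)\ge1$, put $I_k:=(r_k/32,r_k]$ and $J:=5a\times I_k$.

If $A_a$ occurs and $\eta(J)=0$, then $a$ contains an exceptional point with $R_{\hat x}>r_k/2$. By (3.3), Lemma 4.2 and Hölder's inequality, this case contributes at most $cv_k^qe^{-v_k/c}$.

The points of $\eta$ in the resampled set are independent of $\eta'$, and the other points belong to $\eta'$. Therefore
$$\mathbb E[Z_a(\eta')^q\eta(J)]\le\hat{\mathbb Q}(J)\,\mathbb EZ_a^q+\mathbb E[Z_a^q\eta(J)].$$
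By the Mecke formula and Lemma 4.2, the right side is at most
$$c\int_J\big(v_k^q+\mathbb E\zeta(\hat y,\eta)^q\big)\,\hat{\mathbb Q}(\mathrm d\hat y)\le cv_k\,\mathbb E[M^{qd}+\zeta(\mathbf 0_M,\eta)^q;\,M\in I_k].$$
The last expectations are summable in $k$, which proves the lemma. ∎

Since $Z_a\geq v_a$, it follows that $\mathbb E[Z_a^j\mathbf 1_{A_a}]\le\pi_av_a^j$ for $0\le j\le q$. Put $F_n:=\sum_{k(a)\le n}X_a$. Then $\operatorname{Var}F_n=\sum_{k(a)\le n}\Gamma_a$, where
$$\Gamma_a:=\sum_{b\sim a,\ k(b)=k(a)}\operatorname{Cov}(X_a,X_b)+2\sum_{b\sim a,\ k(b)<k(a)}\operatorname{Cov}(X_a,X_b).$$
By (4.3) and (4.4), the absolute values of the terms of $\Gamma_a$ sum to at most $c\pi_av_a^2$.

Let $X_a^\infty$ be $X_a$ with $w\equiv1$. For these variables, stationarity shows that $\Gamma_a$ is a number $\gamma_k$ depending only on $k=k(a)$. Define the absolutely convergent series
$$\sigma^2:=\sum_{k\ge0}\gamma_k/v_k.$$
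If $27a\subseteq W$, then (4.1) gives $\sum_{b\subseteq25a,\,k(b)\le k}|X_b-X_b^\infty|\le cZ_ar_k/\ell$, and so
$$|\Gamma_a-\gamma_k|\le c\pi_kv_k^2r_k/\ell.\tag{4.5}$$

Let $n^*$ be the largest $k$ with $r_k\le\ell$. Note that $X_a=0$ unless $3a$ meets $W$. At a level $k\le n^*$, the number of cubes with $3a\cap W\neq\emptyset$ and the number with $27a\subseteq W$ are both $(\lambda/v_k)(1+O(r_k/\ell))$. For $n\le n^*$ we obtain
$$\Big|\lambda^{-1}\operatorname{Var}F_n-\sum_{k\le n}\gamma_k/v_k\Big|\le c\sum_{k\le n}\pi_kv_kr_k/\ell,\tag{4.6}$$
$$\operatorname{Var}(F_{n^*}-F_n)+|\operatorname{Var}F_{n^*}-\operatorname{Var}F_n|\le c\lambda\sum_{k>n}\pi_kv_k,\tag{4.7}$$
$$\mathbb E|F_{n^*}-F_n|\le c\lambda\sum_{k>n}\pi_k,\qquad\mathbb P(F_{n^*}\ne F_n)\le c\lambda\sum_{k>n}\pi_k/v_k.\tag{4.8}$$

**Lemma 4.4.** *We have $\mathbb P(F\ne F_{n^*})=o(\lambda^{1-q})$ and $\mathbb E(F-F_{n^*})^2=o(\lambda^{3-q})$.*

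*Proof.* Put $r:=r_{n^*}>\ell/2$ and $N':=N_r(5W)$. Split $F-F_{n^*}=Y_1+Y_2$ according to whether $R_{\hat x}>r$ or $R_{\hat x}\le r$. Only points with $x\in3W$ and $B^*_{\hat x}\subseteq5W$ contribute to $Y_2$. So $Y_2=0$ unless $\eta$ meets
$$J:=\{\hat y:m_y>r,\ B_{\hat y}\cap5W\ne\emptyset\}.$$
Since $\eta(J)\le N'$, both parts vanish when $N'=0$. Proposition 3.2(b) gives the first claim.

Points of $J$ do not themselves contribute to $Y_2$. By the Mecke formula, (4.2) and Lemma 4.2,
$$\mathbb EY_2^2\le\mathbb E[Y_2^2\eta(J)]\le c\lambda^2\hat{\mathbb Q}(J)=o(\lambda^{3-q}).$$
Let $\Sigma$ be the sum of the $p$th absolute powers of the summands of $F$. Then $\mathbb E\Sigma\le c\lambda$ by (4.1), and $|Y_1|\le(N')^{1-1/p}\Sigma^{1/p}$. With $t=(2p-2)/(p-2)$, Hölder's inequality gives
$$\mathbb EY_1^2\le(\mathbb E\Sigma)^{2/p}\big(\mathbb E(N')^t\big)^{1-2/p}=o(\lambda^{1-q+2q/p}).$$
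This is $o(\lambda^{3-q})$ because $p>q$. ∎

The next lemma combines Tikhomirov's characteristic function method [19] with the two-step decomposition of [3]. Each error term is charged to the largest cube occurring in it, which avoids any loss of moments.

**Lemma 4.5.** *Let $q=2+\delta\in(2,3]$ and let $\chi$ be a marked Poisson process on $\mathbb R^d$. Let $(X_a,A_a,Z_a)$ be indexed by finitely many cubes of level at most $n$. Assume that $X_a$ is a function of $\chi|_{5a}$, that (4.3) holds, and that $\mathbb E[Z_a^q\mathbf 1_{A_a}]\le\pi_av_a^q$. Put*
$$S:=\sum_aX_a,\qquad\tau^2:=\operatorname{Var}S,\qquad\Lambda:=\sum_a\pi_av_a^q.$$
*Suppose that $|\mathbb E[e^{itS}\mid\chi|_{25a}]|\le\psi(t)$ a.s. for every cube $a$ of level $n$, with $\psi$ deterministic. Then for $t\ge0$,*
$$\big|\mathbb Ee^{it(S-\mathbb ES)}-e^{-\tau^2t^2/2}\big|\le c\Lambda\int_0^te^{-\tau^2(t^2-u^2)/2}u^{1+\delta}\psi(u)\,\mathrm du.$$

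*Proof.* Put $\mathcal E:=e^{it(S-\mathbb ES)}$, $\phi(t):=\mathbb E\mathcal E$ and $\bar X_a:=X_a-\mathbb EX_a$. Then $\phi'(t)=i\sum_a\mathbb E[\bar X_a\mathcal E]$. For $a\sim b$, let $\mathcal N_{ab}$ be the set of $b'$ with $b'\sim a$ or $b'\sim b$. Put
$$Y_a:=\sum_{b\sim a}X_b,\qquad Y_{ab}:=\sum_{b'\in\mathcal N_{ab}}X_{b'},\qquad T_{ab}:=\sum_{b'\in\mathcal N_{ab}}|X_{b'}|.$$
The variable $S-Y_a$ is independent of $X_a$, and $S-Y_{ab}$ is independent of $(X_a,X_b)$. Thus
$$\mathbb E[\bar X_a\mathcal E]=it\sum_{b\sim a}\mathbb E[\bar X_aX_b\mathcal E]+\mathbb E[\bar X_a(1-e^{-itY_a}-itY_a)\mathcal E],$$
$$\mathbb E[\bar X_aX_b\mathcal E]=\operatorname{Cov}(X_a,X_b)\phi(t)+\mathbb E\big[(\bar X_aX_b-\mathbb E[\bar X_aX_b])(1-e^{-itY_{ab}})\mathcal E\big].$$
In both remainders, the factor in front of $\mathcal E$ is a function of $\chi|_{25a^*}$, where $a^*$ is the level $n$ cube containing $a$. Condition on this restriction, and use $|1-e^{-iu}|\le2|u|^\delta$ and $|1-e^{-iu}-iu|\le2|u|^{1+\delta}$. This gives
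$$|\phi'(t)+\tau^2t\phi(t)|\le4t^{1+\delta}\psi(t)\sum_{a\sim b}\mathbb E[U_{ab}T_{ab}^\delta],$$
where $U_{ab}:=X_a^*X_b^*+\mathbb E[X_a^*X_b^*]$ and $X_a^*:=|X_a|+\mathbb E|X_a|$.

At the cost of a factor $2$, restrict the sum to $k(b)\le k(a)$. Since $\delta\le1$,
$$T_{ab}^\delta\le Z_a^\delta+\sum_{b'\in\mathcal N_{ab},\ k(b')>k(a)}|X_{b'}|^\delta.$$
For the first term, fix $a$. We have $X_a^*\le(\mathbf 1_{A_a}+\pi_a)Z_a$ and $\sum_bX_b^*\le Z_a+\mathbb EZ_a\le cZ_a$. Hence $\sum_bU_{ab}\le c(\mathbf 1_{A_a}+\pi_a)Z_a^2$, and the contribution of $a$ is at most $c\pi_av_a^q$.

For the second term, fix $b'$. Both $a$ and $b$ lie in $25b'$, so $\sum_{a,b}U_{ab}\le cZ_{b'}^2$. Since $|X_{b'}|^\delta\le\mathbf 1_{A_{b'}}Z_{b'}^\delta$, the contribution of $b'$ is at most $c\pi_{b'}v_{b'}^q$.

Thus $|\phi'(t)+\tau^2t\phi(t)|\le c\Lambda t^{1+\delta}\psi(t)$. Multiply by $e^{\tau^2t^2/2}$ and integrate. ∎

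We first use this lemma with $\psi=1$ to obtain a better $\psi$.

**Lemma 4.6.** *Let $\delta>0$ and $\sigma^2>0$, and let $n$ be maximal with $v_n\le\sqrt\lambda$. There is $t_0>0$ such that, for all large $\lambda$, all $|t|\le t_0$ and all cubes $a$ of level $n$,*
$$\big|\mathbb E[e^{itF_n}\mid\eta|_{25a}]\big|\le\exp\big(-\min(\lambda t^2,\lambda^{1/4})/c\big).$$

*Proof.* Choose at least $\lambda^{1/4}/c$ cubes $U_j$ of volume $v:=\lambda^{3/4}$ such that the cubes $2U_j$ are disjoint subsets of $W\setminus25a$. Let $S_j$ be the sum of the $X_b$ with $k(b)\le n$ and $5b\cap U_j\ne\emptyset$. Since $r_n\le\ell^{1/2}$, it is a function of $\eta|_{2U_j}$ for large $\lambda$.

Let $\mathcal G$ be generated by $\eta$ outside $\bigcup_jU_j$. Then $F_n-\sum_jS_j$ is $\mathcal G$-measurable, and
$$|\mathbb E[e^{itF_n}\mid\mathcal G]|=\prod_j|\mathbb E[e^{itS_j}\mid\mathcal G]|.$$
The factors are independent of each other and of $\eta|_{25a}$. Let $\eta'$ be $\eta$ resampled in $U_j$, and put $\tilde S_j:=S_j(\eta)-S_j(\eta')$. The $j$th factor has second moment $\mathbb Ee^{it\tilde S_j}$. Hence
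$$\big|\mathbb E[e^{itF_n}\mid\eta|_{25a}]\big|\le\prod_j\big(\mathbb Ee^{it\tilde S_j}\big)^{1/2}.\tag{4.9}$$

The variable $\tilde S_j$ is the sum of the differences $X_b(\eta)-X_b(\eta')$. Take the events $A_b(\eta)\cup A_b(\eta')$, the bounds $Z_b(\eta)+Z_b(\eta')$, and for $\chi$ the labelled union of $\eta$ and its independent copy. By Lemma 4.3 and exchangeability of $(\eta,\eta')$, the hypotheses of Lemma 4.5 hold with $c\pi_b$ in place of $\pi_b$. In particular $\Lambda\le cv$.

For these differences, the analogue of $\Gamma_b$ is $O(\pi_bv_b^2)$, and it equals $2\Gamma_b$ when $25b\subseteq U_j$. By (4.5) and the count used for (4.6), $\operatorname{Var}\tilde S_j/v\to2\sigma^2$ uniformly in the position of $U_j$.

Put $z:=t^2\operatorname{Var}\tilde S_j/2$. Lemma 4.5 with $\psi=1$ gives, for $|t|\le t_0$ with $t_0$ small,
$$\mathbb Ee^{it\tilde S_j}\le e^{-z}+c|t|^\delta(1-e^{-z})\le\tfrac12(1+e^{-z})\le\exp(-\min(vt^2,1)/c).$$
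Insert this into (4.9). ∎

**Proof of Theorem 2.1.** (i) Lemma 4.4, (4.6) with $n=n^*$ and dominated convergence give $\lambda^{-1}\operatorname{Var}F\to\sigma^2$.

Fix $n$ and take $s$ from Lemma 4.2. Apply Lemma 4.5 to $F_n$ with exponent $q':=\min(s,3)>2$, with every $A_a$ the sure event, with $\pi_a=c$ and with $\psi=1$. Then $\Lambda=O(\lambda)$, so the error at $t/\sqrt\lambda$ is $O(\lambda^{1-q'/2})$. Hence
$$\lambda^{-1/2}(F_n-\mathbb EF_n)\xrightarrow{\mathcal D}N\Big(0,\sum_{k\le n}\gamma_k/v_k\Big).$$
By (4.7) and Lemma 4.4, $\limsup_\lambda\lambda^{-1}\operatorname{Var}(F-F_n)\to0$ as $n\to\infty$. This proves the central limit theorem for $F$, and Lemma 4.1 transfers it to the estimators.

(ii) Take $n$ as in Lemma 4.6. For $j\in\{-1,0,1\}$ we have $\sum_{k>n}\pi_kv_k^j\le c\lambda^{(j+1-q)/2}$. So (4.7), (4.8) and Lemma 4.4 give
$$\mathbb P(F\ne F_n)+\frac{|\mathbb EF-\mathbb EF_n|}{\sqrt\lambda}+\frac{|\operatorname{Var}F-\operatorname{Var}F_n|}{\lambda}\le c\lambda^{-\delta/2}.\tag{4.10}$$
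The estimate for $\sigma_\lambda^2-\sigma^2$ follows from this and (4.6), since $r_k/\ell\le(v_k/\lambda)^{\min(\delta,1/d)}$.

Now apply Lemma 4.5 to $F_n$, with $\Lambda\le c\lambda$, with $\tau^2/\lambda\to\sigma^2$, and with $\psi$ from Lemma 4.6. For $|t|\le t_0$,
$$\big|\mathbb Ee^{it(F_n-\mathbb EF_n)}-e^{-\tau^2t^2/2}\big|\le c\lambda|t|^{2+\delta}\big(e^{-\lambda t^2/c}+e^{-\lambda^{1/4}/c}\big).$$
Esseen's smoothing inequality [7, XVI.3] yields
$$d_K\Big(\frac{F_n-\mathbb EF_n}{\tau},N(0,1)\Big)\le c\lambda\int_0^{t_0}t^{1+\delta}\big(e^{-\lambda t^2/c}+e^{-\lambda^{1/4}/c}\big)\,\mathrm dt+\frac c{t_0\tau}\le c\lambda^{-\delta/2}.$$
By (4.10) and Lemma 4.1, changing the variable, the centring and the normalization to those in the theorem costs $O(\lambda^{-\delta/2})$. ∎

**The add-one cost for bounded $h$.** For the rest of this section, $|h|\le1$ and $F=\lambda\hat H_\lambda$. Unless stated otherwise, only $\mathbb EM^d<\infty$ is assumed. By Lemma 4.1 we may work with $F$ and $\mathbb EF$ in place of $\lambda H_\lambda$ and $\lambda\theta$.

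Write $D_{\hat y}G:=G(\eta\cup\{\hat y\})-G(\eta)$. For square integrable $G$ we use
$$\int(\mathbb ED_{\hat y}G)^2\,\mathrm d\hat{\mathbb Q}\le\operatorname{Var}G\le\int\mathbb E(D_{\hat y}G)^2\,\mathrm d\hat{\mathbb Q},\qquad\mathbb E|G-\mathbb EG|\le2\int\mathbb E|D_{\hat y}G|\,\mathrm d\hat{\mathbb Q}.\tag{4.11}$$
The variance bounds follow from the Fock space representation [13, Chapter 18]. The last bound is the $p$-Poincaré inequality of [20] with $p=1$.

Let $\ell\ge1$ and let $A$ be a compact convex subset of a closed cube $A^+$ of side $\ell$. An *$\ell$-weight with domain $A$* is a measurable function $w$ on non-empty compact sets such that
$$w(C)=0\ \text{ if }C\not\subseteq A,\qquad|w(C)-1|\le\min(1,2d\operatorname{diam}(C)/\ell)\ \text{ if }C\subseteq A.$$
For example, $w_\lambda$ is an $\ell$-weight with domain $W$. Put $F_w:=\sum_{\hat x\in\eta}(wh)(C(\hat x,\eta))$. Let $V(\ell)$ be the supremum of $\operatorname{Var}F_w$ over all $\ell'$-weights with $1\le\ell'\le\ell$. Since $|F_w|\le2N(A^+)$, we have $V(\ell)\le c\ell^{2d}$.

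By convexity, $0\le\operatorname{Vol}(A)-\operatorname{Vol}(A\ominus C)\le c\ell^{d-1}\operatorname{diam}C$. Since $\mathbb EF_w=\mathbb E[h(K_{\mathbf 0})\int w(x+K_{\mathbf 0})\,\mathrm dx]$, it follows that
$$|\mathbb EF_w-\theta\operatorname{Vol}(A)|\le c\ell^{d-1}.\tag{4.12}$$

Put $\ell_m:=\min(\ell,1+2m)$. Call $\hat y=(y,m)$ *near* if $\operatorname{dist}(y,A^+)\le16m+\ell$, and *far* otherwise. For fixed $m$,
$$\operatorname{Vol}\{y:(y,m)\text{ is near}\}\le c(\ell+m)^d\le c\ell^d(1+m)^d\ell_m^{-d}.\tag{4.13}$$

**Lemma 4.7.** *The following hold uniformly over $\ell\ge1$, $\ell$-weights $w$ and $\hat y=(y,m)$.*

*(a) $\mathbb E\big(D_{\hat y}F_w+\theta\operatorname{Vol}(A\cap B_{\hat y})\big)^2\le c\big(\ell_m^{2d-2}+V(\ell_m)\big)$.*

*(b) $\int_{\mathrm{far}}\mathbb E\big[|D_{\hat y}F_w|+(D_{\hat y}F_w)^2\big]\,\mathrm d\hat{\mathbb Q}\le c$.*

*(c) $V(\ell)=o(\ell^{2d})$, and there is a bounded function $\epsilon$ decreasing to zero such that*
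$$\|D_{\hat y}F_w+\theta\operatorname{Vol}(A\cap B_{\hat y})\|_2\le\epsilon(\ell_m)\ell_m^d.\tag{4.14}$$

*Proof.* (a) The function $w'(C):=w(C)\mathbf 1\{C\subseteq B_{\hat y}\}$ is an $\ell_m$-weight with domain $A\cap B_{\hat y}$. Each point makes a bounded contribution to $D_{\hat y}F_w+F_{w'}$. By Proposition 3.1, the contribution of $\hat x\in\eta$ is zero unless $B^*_{\hat x}$ meets both $\partial B_{\hat y}$ and $A^+$.

Such a ball also meets $(\partial B_{\hat y}\cap A^+)\cup\partial A^+$. This set is covered by $c\ell^{d-1}$ unit balls, and $\partial B_{\hat y}$ by $c(1+2m)^{d-1}$ unit balls. Proposition 3.2(a) gives
$$\|D_{\hat y}F_w+F_{w'}\|_2\le c\ell_m^{d-1}.$$
Now apply (4.12) to $w'$ and use $\operatorname{Var}F_{w'}\le V(\ell_m)$.

(b) We claim that $D_{\hat y}F_w=0$ if $C(\hat y,\eta)$ misses $A$. An old cell $C$ is the union of two closed sets: the new cell $C'$, and $C'':=C\cap C(\hat y,\eta)$. If $C\subseteq A$, then $C''=\emptyset$. If $\emptyset\ne C'\subseteq A$, then $C'\cap C''=\emptyset$, so $C''=\emptyset$ because $C$ is connected. In all other cases both scores vanish. This proves the claim.

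Let $\hat y$ be far and put $t:=\operatorname{dist}(y,A^+)$. If $D_{\hat y}F_w\ne0$, then $\hat y$ is exceptional and $R_{\hat y}\ge t$. Also $|D_{\hat y}F_w|\le2+4N(A^+)$. By (3.3) and Cauchy–Schwarz, the integrand is at most $c\ell^{2d}e^{-t^d/c}$. Its integral over $\{t>\ell\}$ is bounded.

(c) By (a), $\mathbb E(D_{\hat y}F_w)^2\le c\ell_m^{2d}$. Then (4.11), (4.13) and (b) give
$$V(\ell)\le c+c\ell^d\,\mathbb E[(1+M)^d\ell_M^d],$$
which is $o(\ell^{2d})$ by dominated convergence. Substituting into (a) gives (4.14). ∎

**Proof of Theorem 2.2.** (i) First let $\mathbb EM^{2d}<\infty$. If $M$ is unbounded, choose a large $t$ with $\mathbb P(t<M\le2t)>0$. By (4.14), $|\mathbb ED_{\hat y}F|\ge1$ whenever $t<m_y\le2t$ and $B_{\hat y}\subseteq W$. The lower bound in (4.11) gives $\sigma^2>0$.

If $M\le\mu$, let $U\subseteq W$ be a cube of side $t\geq1$. Put $w'(C):=w_\lambda(C)\mathbf 1\{C\subseteq U\}$, and let $\eta^-$ be $\eta$ with the points in $U$ deleted. By Proposition 3.1, a point contributes to $F(\eta)-F(\eta^-)-F_{w'}(\eta)$ only if $B^*_{\hat x}$ comes within distance $\mu$ of $\partial U$. By Proposition 3.2(a) and (4.12),
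$$|\mathbb EF-\mathbb EF(\eta^-)|\ge|\theta|t^d-ct^{d-1}\ge1$$
for a large fixed $t$. Since $U$ is empty with probability $e^{-t^d}$, we get $\operatorname{Var}\mathbb E[F\mid\eta|_U]\ge e^{-t^d}$. By independence, the sum of these variances over disjoint cubes is at most $\operatorname{Var}F$ (compare [1]). Again $\sigma^2>0$.

Now let $\mathbb EM^{2d}=\infty$. Put $Y:=(F-\lambda c_\lambda)/\sqrt\lambda$ and $f:=\arctan$. For $1\le t_1<t_2$, put
$$g(\hat y):=\mathbf 1_W(y)\,m_y^d\,\mathbf 1\{t_1<m_y\le t_2\},\qquad s^2:=\mathbb E[M^{2d};t_1<M\le t_2].$$
The Mecke formula and Taylor's theorem give, as $\lambda\to\infty$,
$$\operatorname{Cov}\Big(f(Y),\sum_{\hat y\in\eta}g(\hat y)\Big)=\int g\,\mathbb ED_{\hat y}f(Y)\,\mathrm d\hat{\mathbb Q}=\lambda^{-1/2}\int g\,\mathbb E[f'(Y)D_{\hat y}F]\,\mathrm d\hat{\mathbb Q}+O(1).$$
The left side is at most $2s\sqrt\lambda$ in absolute value. Moreover $\int g\operatorname{Vol}(W\cap B_{\hat y})\,\mathrm d\hat{\mathbb Q}=(1+o(1))\kappa_ds^2\lambda$. By (4.14),
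$$|\theta|\kappa_d\limsup_{\lambda\to\infty}\mathbb E\frac1{1+Y^2}\le\frac2s+3^d\epsilon(t_1).$$
Let $t_2\to\infty$, so that $s\to\infty$, and then let $t_1\to\infty$. Thus $|Y|\to\infty$ in probability.

(ii) Put $Y:=(F-\lambda\theta)/\sqrt\lambda$. Fix $\beta\in(0,1/2)$, define $t$ by $t^d=\lambda^{1/2+\beta}$, and put $J:=W\times(t,2t]$. Then $\hat{\mathbb Q}(J)\to0$ and $Y$ is tight. By (4.14), $\mathbb P(|D_{\hat y}F|\ge t^d/c)\to1$ uniformly in $\hat y\in J$. For large $\lambda$, the Mecke formula gives
$$\mathbb P(|Y|>\lambda^{\beta/2},\,\eta(J)=1)=\int_J\mathbb P\big(|Y+\lambda^{-1/2}D_{\hat y}F|>\lambda^{\beta/2},\,\eta(J)=0\big)\,\mathrm d\hat{\mathbb Q}\ge\tfrac12\hat{\mathbb Q}(J).$$
The left side is $O(\lambda^{-\delta/2})$ by (2.1) and Lemma 4.1. Hence $\mathbb P(t<M\le2t)=O(t^{-(2+\delta)d/(1+2\beta)})$. Sum over dyadic $t$ and take $\beta$ small.

(iii) Put $t:=b_\lambda^{1/d}$. Since $b_\lambda$ is regularly varying with index $1/\alpha$, we have $t=o(\ell)$ and $\lambda=o(b_\lambda^2)$. Karamata's theorem gives, for fixed $z\ge1$,
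$$\lambda\mathbb E[M^{2d};M\le t]=O(b_\lambda^2),\qquad\limsup_{\lambda\to\infty}\frac\lambda{b_\lambda}\mathbb E[M^d;M>zt]\le cz^{d(1-\alpha)}.\tag{4.15}$$
Let $G$ be square integrable and condition on the points with marks above $t$. Apply the variance upper bound in (4.11) conditionally, and the $L^1$ bound to the conditional mean. This gives
$$\mathbb E|G-\mathbb EG|\le\Big(\int_{m_y\le t}\mathbb E(D_{\hat y}G)^2\,\mathrm d\hat{\mathbb Q}\Big)^{1/2}+2\int_{m_y>t}\mathbb E|D_{\hat y}G|\,\mathrm d\hat{\mathbb Q}.\tag{4.16}$$
For $G=\sum_{\hat y\in\eta}g(\hat y)$ with $g$ integrable, (4.16) holds directly.

Let $L:=\sum_{\hat y\in\eta}\operatorname{Vol}(W\cap B_{\hat y})$, the random ball functional of [11], and take $G=F+\theta L$. By Lemma 4.7, (4.13) and (4.15), the two integrals in (4.16) are at most
$$c+c\lambda\,\mathbb E[\epsilon(1+2M)^2(1+M)^{2d};M\le t]=o(b_\lambda^2)$$
and
$$c+c\lambda\,\epsilon(t)\,\mathbb E[M^d;M>t]=o(b_\lambda).$$

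Next let $L':=\kappa_d\sum_{\hat y\in\eta,\,y\in W}m_y^d$. Then $L-L'=\sum_{\hat y\in\eta}g(\hat y)$, where
$$|g(y,m)|\le\kappa_dm^d,\qquad\int|g(y,m)|\,\mathrm dy\le c\lambda m^d\min(1,m/\ell).$$
For $G=L-L'$, the first integral in (4.16) is $O(b_\lambda^2t/\ell)$. The second is $o(b_\lambda)$: split it at $m=zt$, use (4.15), and let $z\to\infty$.

Consequently $F-\mathbb EF=-\theta(L'-\mathbb EL')+o(b_\lambda)$ in $L^1$. The variable $L'$ is compound Poisson with rate $\lambda$ and jumps distributed as $\kappa_dM^d$. The classical stable limit theorem [7, XVII.5] gives $(L'-\mathbb EL')/b_\lambda\xrightarrow{\mathcal D}\mathcal S_\alpha$. ∎

**Proof of Theorem 2.3.** *Step 1: the variance has volume order.* Let $u(r)$ be the supremum of $\ell^{-d}\operatorname{Var}F_w$ over all $\ell$-weights with $1\le\ell\le r$. It is finite and non-decreasing. Since $\theta=0$, Lemma 4.7(a),(b), (4.11) and (4.13) give
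$$u(r)\le c\,\mathbb E(1+M)^{2d-2}+c\,\mathbb E\big[(1+M)^du(\min(r,1+2M))\big].$$
Choose $t$ with $c\,\mathbb E[(1+M)^d;M>t]\le1/2$. Then $u(r)\le c+cu(1+2t)+u(r)/2$, so $u$ is bounded. Lemma 4.7(a) now gives
$$\mathbb E(D_{\hat y}F)^2\le c\ell_m^{2d-2}.\tag{4.17}$$

*Step 2: the limiting add-one cost.* Following the idea of [17], define
$$\Delta(\hat y):=h(C(\hat y,\eta))+\sum_{\hat x\in\eta}\big[h(C(\hat x,\eta\cup\{\hat y\}))-h(C(\hat x,\eta))\big].$$
At most $N(B_{\hat y})$ cells change, so $|\Delta(\hat y)|$ and $|D_{\hat y}F|$ are at most $2+4N(B_{\hat y})$.

Fix $m$ and $z\notin\partial W_1$, put $y=\ell z$, and translate $y$ to the origin. The weights of the finitely many cells involved tend to $\mathbf 1_{W_1}(z)$. Hence $\|D_{\hat y}F-\mathbf 1_W(y)\Delta(\hat y)\|_2\to0$. By (4.17), $\mathbb E\Delta(\hat y)^2\le c(1+m)^{2d-2}$.

Apply dominated convergence on the near region, first in $z$ and then in $m$. By (4.13) and (4.17), the integral over $z$ is at most $c(1+m)^{2d-2}$. Together with Lemma 4.7(b), this gives
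$$\int\mathbb E\big(D_{\hat y}F-\mathbf 1_W(y)\Delta(\hat y)\big)^2\,\mathrm d\hat{\mathbb Q}=o(\lambda).\tag{4.18}$$

*Step 3: approximation by finitely dependent fields.* Use the chaos expansions [13, Chapter 18]
$$F-\mathbb EF=\sum_{j\ge1}I_j(f_j),\qquad D_{\hat y}F=\sum_{j\ge1}jI_{j-1}(f_j(\hat y,\cdot)),\qquad\Delta(\hat y)=\sum_{j\ge1}jI_{j-1}(g_j(\hat y,\cdot)).$$
The kernels $g_j$ are invariant under joint translations. Let $\mathbf 1_U$ act on the first spatial variable. By the isometry and (4.18),
$$\sum_jj\,j!\,\|\mathbf 1_Ug_j\|^2=\operatorname{Vol}(U)\,\mathbb E\Delta(\mathbf 0_M)^2,\qquad\sum_jj\,j!\,\|f_j-\mathbf 1_Wg_j\|^2=o(\lambda).\tag{4.19}$$
Put
$$G_r(U):=\sum_jI_j\big(\mathbf 1_U\,g_j\,\mathbf 1\{\max\nolimits_i\|y_i-y_1\|\le r\}\big).$$
We have $\mathbb EI_j(g)^2\le j!\|g\|^2$ also for non-symmetric $g$. So (4.19) gives $\mathbb EG_r(U)^2\le c\operatorname{Vol}(U)$ and
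$$\lim_{r\to\infty}\limsup_{\lambda\to\infty}\lambda^{-1}\mathbb E\big(F-\mathbb EF-G_r(W)\big)^2=0.\tag{4.20}$$

The map $G_r$ is additive. Its values on unit lattice cubes form a centred, stationary, finitely dependent, square integrable field. Normalized sums of such a field over growing cubes have convergent variance and a Gaussian limit with that variance [18]. The incomplete cubes in $W$ have total volume $o(\lambda)$. Thus both conclusions hold for $\lambda^{-1/2}G_r(W)$, and (4.20) transfers them to $\lambda^{-1/2}(F-\mathbb EF)$. ∎

*Remark.* We have $\operatorname{Var}F\ge j!\|f_j\|^2$ for each $j$. By (4.19), $\sigma^2=0$ therefore forces every $g_j$ to vanish. In that case $\Delta(\hat y)=0$ a.s. for $\hat{\mathbb Q}$-almost every $\hat y$.

## 5 Proofs of Theorems 2.4 and 2.5

**Proof of Theorem 2.4.** The cell $C(\mathbf 0_M,\eta\cup\mathcal A)$ is contained in $K_{\mathbf 0}$, whose diameter is at most $2R_{\mathbf 0_M}$. By (3.2), the moment condition holds with $p=(2+\delta)d/\gamma>2+\delta$. Laguerre cells are convex, so $V_j(C)\le c(\operatorname{diam}C)^j$. ∎

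**Proof of Theorem 2.5.** For every $r$, with positive probability no ball $B_{\hat z}$, $\hat z\in\eta$, meets $B_{2r}(\mathbf 0)$. In that case $K_{\mathbf 0}\supseteq B_r(\mathbf 0)$. In particular $\theta_0:=\mathbb P(K_{\mathbf 0}\ne\emptyset)>0$.

Put $\bar\theta:=\theta/\theta_0$ and $\bar h:=h-\bar\theta h_0$. Then $\mathbb E\bar h(K_{\mathbf 0})=0$ and
$$\sqrt\lambda\Big(\frac{H_\lambda(h)}{H_\lambda(h_0)}-\bar\theta\Big)=\frac{\sqrt\lambda\,H_\lambda(\bar h)}{H_\lambda(h_0)}.$$
By Lemmas 4.1 and 4.7(c), the denominator tends to $\theta_0$ in probability. Theorem 2.3 and Slutsky's lemma give the limit.

Now let $h(C)=\mathbf 1\{C\ne\emptyset,\operatorname{Vol}(C)\le t\}$. The first paragraph shows that $\bar\theta<1$. Suppose $\bar\sigma^2=0$. By the last remark of Section 4 and the Mecke formula, inserting $n$ points almost surely changes the total $\bar h$-score by zero, for $\hat{\mathbb Q}^n$-almost all choices of the points.

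Take $m^*$ in the support of $\mathbb Q$ and put $\hat o:=(\mathbf 0,m^*+2)$. For some $L$, the following event has positive probability: no ball $B_{\hat z}$, $\hat z\in\eta$, meets $B_1(\mathbf 0)$, and $N(B_{\hat o})\le L$ and $R_{\hat o}\le L$.

On this event, insert $n$ points near fixed distinct interior locations of $B_1(\mathbf 0)$, with marks close to $m^*$. Such choices have positive measure. If the neighbourhoods are small enough, each inserted point lies in its own cell and its ball lies in $B_{\hat o}$. Hence at most $L$ old cells change.

By (3.1), each $u$ in a new cell satisfies $\|u\|\le m^*+2+\|u-z\|$ for all $\hat z\in\eta$. The computation in Proposition 3.1 then gives $\|u\|\le L$. Distinct cells overlap in null sets, so at most $\kappa_dL^d/t$ new cells have volume above $t$. The total score therefore increases by at least
$$n(1-\bar\theta)-\kappa_dL^d/t-2L.$$
This is positive for large $n$, a contradiction. ∎
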